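\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{On embeddings into N\"obeling spaces of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{N\"obeling spaces, Menger's problem, dimension, closed embeddings, linking numbers}
\subjclass{Primary: 54F45; Secondary: 55M10, 57N35.}

\begin{abstract}
Let $m\geq 4$ and let $N^m_{m-2}$ be the set of points of $\R^m$ with at most $m-2$ rational coordinates. We construct a dense $G_\delta$-set $X\subset\R^m$ of dimension $m-2$, which is an absolute extensor in dimension $m-2$ and has one-dimensional complement, but admits no closed embedding into $N^m_{m-2}$. Moreover, any embedding of $X$ into $N^m_{m-2}$, however wild, must have cluster sets of dimension at least $m-2$ at a dense set of points. Such sets $X$ exist in continuum many topological types. The obstruction is a $2$-adic triple linking number. Menger's problem for unrestricted embeddings is not settled here.
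\end{abstract}

\maketitle

\section{Introduction}

The N\"obeling space $N^m_n$ consists of the points of $\R^m$ having at most $n$ rational coordinates. We are concerned with two conjectures, the first going back to K.~Menger \cite{me} and the second stated by A.~Chigogidze \cite{ch}; see \cite{na2} for their history.

Let $X$ be an $n$-dimensional subset of $\R^m$. Then: (1) $X$ has an $n$-dimensional compactification which embeds in $\R^m$; (2) $X$ embeds in $N^m_n$.

In the stable range $m\geq 2n+1$ both follow from general position, and more is true. Every $n$-dimensional Polish space embeds in $N^m_n$ as a closed subset \cite{ch}, and $N^m_n$ is the only strongly universal $n$-dimensional Polish $AE(n)$-space (Ageev \cite{ag}, Levin \cite{le}, Nag\'orko \cite{na1}). Outside this range general position gives only finite-to-one maps. The theorem of Tuncali and Valov \cite{tv}, for example, gives at most two-to-one maps of $2$-dimensional compacta into $\R^4$, and $n=2$, $m=4$ is the first open case of (1) and (2).

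The theorem below shows that the stable theory breaks down in codimension two. Let $S=\R^m\cup\{\infty\}$. If $h\colon X\to\R^m$ is a map defined on a subset of $\R^m$ and $s\in\overline X$, the {\em cluster set} $h[s]$ is the intersection of the closures in $S$ of the sets $h(X\cap O)$, where $O$ runs over the neighborhoods of $s$. We write $\Z_2\subset\Q_2$ for the $2$-adic integers and numbers, and put
$$\mathcal A=\Big\{\alpha=\sum_{j\geq 0}\alpha_j4^j:\alpha_j\in\{0,1\}\Big\}\subset\Z_2.$$

\begin{thm}\label{main}
For every $m\geq 4$ there are dense $G_\delta$-sets $X_\alpha\subset\R^m$, $\alpha\in\mathcal A$, with the following properties.
\begin{itemize}
\item[(i)] $\dim X_\alpha=m-2$, $X_\alpha$ is an $AE(m-2)$, and $\R^m\setminus X_\alpha$ is a countable union of one-dimensional continua.
\item[(ii)] Let $Y$ be $N^m_{m-2}$ or one of the spaces $X_\beta$. There is a countable field $\Bbbk(Y)\subset\Q_2$, equal to $\Q$ when $Y=N^m_{m-2}$, such that the following holds for all $\alpha\in\mathcal A\setminus\Bbbk(Y)$. If $W\subset\R^m$ is open and $h\colon X_\alpha\cap W\to Y$ is an embedding, then the points $s$ with $\dim h[s]\geq m-2$ are dense in $W$.
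\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $m\geq 4$ and $\alpha\in\mathcal A\setminus\Q$.
\begin{itemize}
\item[(a)] No nonempty open subset of $X_\alpha$ is homeomorphic to a closed subset of $N^m_{m-2}$.
\item[(b)] No embedding $X_\alpha\to N^m_{m-2}$ is uniformly continuous on a nonempty open subset of $X_\alpha$.
\end{itemize}
Furthermore, the spaces $X_\alpha$, $\alpha\in\mathcal A\setminus\Q$, represent continuum many topological types.
\end{cor}

Indeed, each cluster set of a closed embedding into $Y$ is either a point or a compact subset of $S\setminus Y$, so its dimension is at most $1\leq m-3$. This gives (a), and shows that $X_\alpha\cong X_\beta$ is possible only for the countably many $\alpha\in\Bbbk(X_\beta)$. The cluster sets of a uniformly continuous map are points, which gives (b).

Thus the form of (2) which holds for Polish spaces in the stable range is false in codimension two. It fails even for sets that, like $N^m_{m-2}$ itself, are absolute extensors obtained by deleting countably many curves from $\R^m$. The embeddings in Theorem~\ref{main} need not be close to the inclusion, and they may be wild on polyhedra. We stress that the theorem does not decide (1) or (2) as stated: it leaves open the existence of a non-closed embedding which blows up a dense set of points to sets of dimension at least $m-2$.

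Conjecture (1) is trivial for compacta, and \v Stan'ko \cite{sh} proved the corresponding universality theorem for them. The closest earlier work on non-compact sets is that of Nag\'orko \cite{na2}. He proved (1) for $X=N^m_{m-2}$, so that (2) implies (1) in codimension two. His construction straightens and then thickens arcs in the complement of $X$. The universal pseudo-interiors of Euclidean spaces were classified by Dijkstra, van Mill and Mogilski \cite{dmm}.

Our proof has two external ingredients, a theorem of Stallings \cite{st} and a linking lemma of Segal and Spie\.z \cite{ss}. The idea of combining odd linking numbers with Stallings' theorem to obstruct embeddings is due to Freedman, Krushkal and Teichner \cite{fkt}, and the use of Magnus expansions to Milnor \cite{mi}. The deleted curves are modelled on the Case--Chamberlin curve \cite{cc}. Their ends are joined in Steenrod homology, but not by a nilpotent version of the generalized paths of Krasinkiewicz and Minc \cite{km}. Reading the dimension of a non-compact set from the homology of its complement goes back to Sitnikov.

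The spaces $X_\alpha$ are built in Section 2. In Section 3 we show that all their embeddings preserve higher linking. Section 4 contains the proof of (ii).

From now on $m\geq 4$. A simplex, polyhedron, chain or triangulation in $\R^m$ is {\em rational} if its vertices have rational coordinates, and $\Pi$ denotes the union of all rational simplices of dimension at most $m-2$. Homology and cohomology have integer coefficients. For the standard facts of dimension theory we refer to \cite{en}.

\section{Proof of Theorem 1.1 -- the construction}

Fix $\alpha\in\mathcal A$. Let $G$ be the graph with two vertices $a,b$, an edge $e$ from $a$ to $b$, and two loops $x,y$ at $b$. For $j\geq 0$ let $\phi_j\colon G\to G$ be a map which fixes $a$ and $b$ and traces the edge paths
\begin{equation}\label{bond}
e\mapsto e\,[x,y]^{\alpha_j},\qquad x\mapsto x^2,\qquad y\mapsto y^2,
\end{equation}
where $[x,y]=xyx^{-1}y^{-1}$. The inverse limit $Z$ of these maps is a one-dimensional continuum with two marked points $a,b$. Its projections $r_j\colon Z\to G$ are surjective and satisfy $r_j=\phi_jr_{j+1}$. A copy $K\subset\R^m$ of $Z$ is called a {\em piece}. The marked points are its {\em ends}, and $K^\circ=K\setminus\{a,b\}$.

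The diameters of the fibers of $r_j$ tend to $0$. So for every piece $K$ there are maps $\iota_j\colon G\to\R^m$, sending $a,b$ to the ends, such that $\iota_jr_j$ converges uniformly to the inclusion of $K$. The distance between $\iota_{j+1}$ and $\iota_j\phi_j$ then tends to $0$. Hence, for any neighborhood $O$ of $K$ and all large $j$,
\begin{equation}\label{approx}
\iota_j(G)\subset O\quad\text{and}\quad\iota_{j+1}\simeq\iota_j\phi_j\ \text{ in $O$ relative to }\{a,b\}.
\end{equation}

\begin{lem}\label{pieces}
There are a countable dense set $V\subset\R^m$, disjoint from all rational $(m-1)$-simplices, and pieces $K_1,K_2,\dots$ such that:
\begin{itemize}
\item[(a)] $K_i\cap V$ consists of the two ends of $K_i$, $K_i\cap\Pi=\emptyset$, and $K_i^\circ\cap K_j=\emptyset$ for $j\neq i$;
\item[(b)] $\operatorname{diam}K_i\to 0$;
\item[(c)] any two points of $V$ in a connected open set $O$ are joined by a finite chain of pieces $K_i\subset O$ placed end to end.
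\end{itemize}
\end{lem}

\begin{proof}
Take $V=\bigcup V_n$, where the sets $V_n$ are finite, increasing, disjoint from the rational hyperplanes, and such that every point of $[-n,n]^m$ is at distance less than $2^{-n}$ from $V_n$. For each $n$ and each pair $v,w\in V_n$ with $0<|v-w|<3\cdot2^{-n}$ we choose a piece with ends $v,w$ and of diameter less than $3\cdot 2^{-n}$. This guarantees (b) and (c).

To obtain (a), choose the pieces one at a time. In the complete space of maps $Z\to\R^m$ with $a\mapsto v$ and $b\mapsto w$, the embeddings form a dense $G_\delta$-set. Let $E$ be a compactum with $\dim E\leq m-2$ and $v,w\notin E$. The maps missing $E$ form an open set. This set is dense, because any map can be approximated by one which factors through some $r_j$, while $E$ is nowhere dense and separates no connected open set. Finally, the union of $\Pi$, $V$ and the earlier pieces, with $v$ and $w$ removed, is a countable union of such compacta $E$. Baire's theorem provides the next piece.
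\end{proof}

We define $X_\alpha=\R^m\setminus\bigcup_iK_i$. This is a $G_\delta$-set containing $\Pi$ and missing $V$. Part (i) of Theorem~\ref{main} now reduces to the following statement.

\begin{pro}
$X=X_\alpha$ is an $AE(m-2)$ and $\dim X=m-2$.
\end{pro}

\begin{proof}
Let $O\subset\R^m$ be open and convex, and let $f\colon S^k\to X\cap O$ with $k\leq m-3$. Extend $f$ to a map of the ball into $O$. Triangulate the interior of the ball with simplices shrinking towards the boundary, move the images of the vertices to nearby rational points, and extend linearly. If the moves tend to $0$ at the boundary, the result is an extension of $f$ which sends the interior into $\Pi\cap O$. So $X$ is $C^{m-3}$ and $LC^{m-3}$, and it is an $AE(m-2)$ by the Kuratowski--Dugundji theorem.

Since $X$ contains $\Pi$ and has empty interior, $m-2\leq\dim X\leq m-1$. We have to extend a given map $f\colon A\to S^{m-2}$, with $A$ closed in $X$, over $X$. By Hopf's extension theorem, it suffices to show that the obstruction class of $f$ in $\check H^{m-1}(X,A)$ is zero.

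Using Tietze's theorem and a partition of unity, find an open set $M\supset X$ and a smooth map $\tilde f\colon M\to\R^{m-1}$ which has $0$ as a regular value and satisfies $|\tilde f-f|<1/4$ on $A$. Put $M_0=\{|\tilde f|>1/2\}$, so that $A\subset M_0$. Up to sign, the obstruction is the restriction of the class $\theta\in H^{m-1}(M,M_0)$ which is Poincar\'e dual to the oriented curve $\Gamma=\tilde f^{-1}(0)$. Here $\Gamma$ is regarded as a Borel--Moore cycle in $M\setminus M_0$.

Cut $\Gamma$ into arcs $J_k$ lying in open balls $B_k\subset M\setminus M_0$ which form a locally finite family in $M$. Replace each division point by a nearby point of $V$, and each $J_k$ by a chain of pieces in $B_k$. The union $F$ of these pieces is closed in $M$. Next, replace each piece $K$ of the $k$-th chain by the suitably oriented path $\iota_j(e)$, where $j$ is so large that \eqref{approx} holds in $B_k$ from $j$ on. We obtain a locally finite cycle $\Gamma'$ homologous to $\Gamma$ in $M\setminus M_0$.

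The paths $e$ and $\phi_l(e)$ are homologous in $G$. So \eqref{approx} gives $2$-chains $w_l$ in $B_k$, $l\geq j$, which converge to $K$ and satisfy $\partial w_l=\iota_l(e)-\iota_{l+1}(e)$. Outside $K$ the sum $\sum_{l\geq j}w_l$ is locally finite and has boundary $\iota_j(e)$. Therefore the restriction of $\Gamma'$ to $M\setminus(M_0\cup F)$ is a Borel--Moore boundary, and $\theta$ restricts to $0$ in $H^{m-1}(M\setminus F,M_0)$. Since $(X,A)\subset(M\setminus F,M_0)$, the obstruction vanishes.
\end{proof}

\section{Proof of Theorem 1.1 -- invariance of linking}

In this section $X=X_\alpha$, $U\subset\R^m$ is an open ball, and $h\colon X\cap U\to\R^m$ is an arbitrary embedding. Fix a closed rational $m$-cube $C\subset U$ and a rational point $x_0\in U\setminus C$. Fundamental groups are based at $x_0$ or at $y_0=h(x_0)$.

Let $R$ be a subring of $\Z_2$ in which all odd integers are invertible. For a group $\pi$ with augmentation ideal $I\subset R[\pi]$, put
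$$R[\pi]_c=R[\pi]/I^{c+1},\qquad \widehat R[\pi]=\varprojlim_c R[\pi]_c.$$
If $\pi$ is free with basis $t_1,\dots,t_r$, the Magnus substitution $t_i=1+\mathbf t_i$ identifies $\widehat R[\pi]$ with the ring of power series in the non-commuting letters $\mathbf t_i$. We use the following known results.

\smallskip
\noindent{\bf (S)} (Stallings \cite{st}) {\em A homomorphism $\pi\to\pi'$ which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms of the quotients by all finite terms of the lower central series.} As $R[\pi]_c$ depends only on the quotient by the $(c+1)$-st term, it also induces isomorphisms $R[\pi]_c\to R[\pi']_c$.

\smallskip
\noindent{\bf (L)} (Segal--Spie\.z \cite{ss}; see also \cite{ks}) {\em For $0\leq l<k$ there is a finite $k$-complex, PL embeddable in $\R^{k+l+1}$, containing disjoint spheres $\Sigma^k$ and $\Sigma^l$ with the following property. If a PL map of this complex into $\R^{k+l+1}$ sends disjoint simplices to disjoint sets, then the images of the two spheres have odd linking number.} By approximation, the conclusion holds for topological embeddings as well.
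\smallskip

Call a nonempty compact rational polyhedron $P\subset C$ {\em admissible} if $\dim P\leq m-2$ and every component of $P$ is homotopy equivalent to a wedge of $(m-2)$-spheres. Such a $P$ lies in $X$. Loops in $U\setminus P$, and homotopies between them, can be taken piecewise linear with rational vertices. They then lie in $\Pi\subset X$, because $2\leq m-2$. Since $h$ is injective, it induces a homomorphism
$$h_*\colon\pi_1(U\setminus P)\to\pi_1(S\setminus h(P)),$$
which is natural with respect to inclusions of admissible polyhedra.

\begin{pro}\label{transfer}
For every admissible $P$ and every $c$, the homomorphism $h_*$ induces an isomorphism $R[\pi_1(U\setminus P)]_c\to R[\pi_1(S\setminus h(P))]_c$.
\end{pro}

\begin{proof}
We begin with ordinary linking numbers.

\begin{lem}\label{link}
There is an odd integer $\varepsilon$ such that $\lk(h\ell,hz)=\varepsilon\lk(\ell,z)$ whenever $\ell$ is a rational $1$-cycle and $z$ is a rational $(m-2)$-cycle in $U$ with disjoint supports.
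\end{lem}

\begin{proof}
Let $\sigma\subset U$ be a rational $(m-1)$-simplex. If $\lk(\ell,\partial\sigma)=0$, then $\ell$ bounds a rational $2$-chain in $U\setminus\partial\sigma$. This chain lies in $X$, so $\lk(h\ell,h\partial\sigma)=0$. Since $H_1(U\setminus\partial\sigma)=\Z$, there is an integer $\varepsilon(\sigma)$ with
$$\lk(h\ell,h\partial\sigma)=\varepsilon(\sigma)\lk(\ell,\partial\sigma)\quad\text{for all }\ell.$$

Suppose that $\sigma'$ is an $(m-1)$-simplex of a rational subdivision of $\sigma$. Take a loop which meets $\sigma$ once, transversally, inside $\sigma'$, and write $\partial\sigma$ as the sum of the boundaries of the small simplices. This gives $\varepsilon(\sigma')=\varepsilon(\sigma)$. Suppose next that $\sigma$ and $\sigma'$ lie in the boundary of a rational $m$-simplex $\tau$ as two of its $(m-1)$-faces. A loop which enters $\tau$ through $\sigma$ and leaves through $\sigma'$, together with $\partial\partial\tau=0$, again gives $\varepsilon(\sigma')=\varepsilon(\sigma)$. Any two rational $(m-1)$-simplices in $U$ are subcomplexes of a rational triangulation of a convex $m$-polytope in $U$. Hence $\varepsilon(\sigma)$ has a constant value $\varepsilon$.

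Coning from a rational point in general position, we write any $z$ as an integral combination of cycles $\partial\sigma$ disjoint from $\ell$. This proves the formula. Finally, embed the complex of (L), with $k=m-2$ and $l=1$, as a rational polyhedron in $U$. It lies in $X$, and (L) applied to $h$ shows that $\varepsilon$ is odd.
\end{proof}

We return to the proposition. By Alexander duality, $U\setminus P$ and $S\setminus h(P)$ are connected, and their second homology groups are isomorphic to $H^{m-3}(P)=0$. So $H_2$ vanishes for both fundamental groups. Linking numbers identify both first homology groups with $\operatorname{Hom}(H_{m-2}(P),\Z)\cong\Z^r$, and by Lemma~\ref{link} the map $h_*$ becomes multiplication by $\varepsilon$. Apply (S) to homomorphisms from a free group of rank $r$ which are bijective on $H_1$. It follows that both algebras in the statement are free on $r$ letters, truncated above degree $c$. The homomorphism between them preserves augmentation ideals and has invertible linear part. Therefore it is an isomorphism.
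\end{proof}

\section{Proof of Theorem 1.1 -- the obstruction}

We first define the fields. Put $\Bbbk(N^m_{m-2})=\Q$. For $\beta\in\mathcal A$ and $j\geq0$ consider the product
$$\omega_j=\prod_{i\geq 0}\big[x^{2^i},y^{2^i}\big]^{\beta_{j+i}},$$
with the factors ordered from left to right, as a power series in $\mathbf x,\mathbf y$ over $\Z_2$. It converges coefficientwise because $x^{2^i}$ and $y^{2^i}$ tend to $1$. Let $\Bbbk(X_\beta)$ be the field generated by the coefficients of all $\omega_j$. We have $\omega_j\equiv1\bmod I^2$, and the maps \eqref{bond} associated with $\beta$ satisfy
\begin{equation}\label{omega}
\phi_j(e\,\omega_{j+1})=e\,\omega_j.
\end{equation}

Suppose that the conclusion of Theorem~\ref{main}(ii) fails for $X=X_\alpha$. Then there are an open ball $U$ and an embedding $h\colon X\cap U\to Y$ with
\begin{equation}\label{hyp}
\dim h[s]\leq m-3\quad\text{for all }s\in U.
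\end{equation}
The rest of this section shows that $\alpha\in\Bbbk(Y)$. We assume the contrary, and use the notation of Section 3 with $R=\Bbbk(Y)\cap\Z_2$.

By Lemma~\ref{pieces}(b), a small neighborhood of the center of $C$ meets only finitely many of the pieces not contained in $\Int C$. These are nowhere dense. So we can fix a rational $(m-1)$-simplex $\sigma_0\subset\Int C$ such that
\begin{equation}\label{sigma}
K_i\cap\sigma_0\neq\emptyset\quad\text{implies}\quad K_i\subset\Int C.
\end{equation}
The first lemma supplies a loop, or a substitute for one, which links $h(\partial\sigma_0)$ and avoids $h(X\cap C)$. It is the only place where $Y$ is used.

\begin{lem}\label{loop}
There are a compactum $D\ni y_0$ disjoint from $h(X\cap C)$ and elements $\gamma_O\in\widehat R[\pi_1(O)]$, defined for all open $O\supset D$ and compatible with inclusions, with the following property. For $O=S\setminus h(\partial\sigma_0)$, the element $\gamma_O$ is congruent modulo $I^2$ to a loop having linking number $1$ with $h(\partial\sigma_0)$.
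\end{lem}

\begin{proof}
As $h$ is an embedding, some ball $B_0$ about $y_0$ misses $h(X\cap C)$. Choose a loop at $y_0$ in $\R^m\setminus h(\partial\sigma_0)$ with linking number $1$.

If $Y=N^m_{m-2}$, approximate it by a loop which follows a segment in $B_0$, then a closed polygon with rational vertices and edges parallel to the axes, and then the segment backwards. The polygon misses $Y$. Let $D$ be the image of this loop and $\gamma_O$ its class.

If $Y=X_\beta$, use in place of the polygon a closed chain of small pieces of $\R^m\setminus X_\beta$, and let $D$ be the union of the chain and the segment. Given $O$, take $j$ large and let $\gamma_O$ be the product along the chain of the expressions $\iota_j(e\,\omega_j)^{\pm1}$, conjugated by the segment. Modulo each power of $I$ this is a finite $R$-linear combination of loops in $O$. By \eqref{approx} and \eqref{omega} it does not depend on $j$. The last assertion follows from $\omega_j\equiv1\bmod I^2$.
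\end{proof}

For admissible $P$, Proposition~\ref{transfer} allows us to define
$$g_P=h_*^{-1}\big(\gamma_{S\setminus h(P)}\big)\in\widehat R[\pi_1(U\setminus P)].$$
If $P\subset P'$ are admissible, then $g_{P'}$ maps to $g_P$.

Let $T$ be a rational triangulation of $C$. Its $(m-2)$-skeleton $P_T$ is admissible. From now on a {\em face} of $T$ means a closed $(m-1)$-simplex of $T$, with some orientation. Recording the signed crossings of a loop with the faces defines a homomorphism from $\pi_1(U\setminus P_T)$ to the free group on the faces. The image of $g_{P_T}$ is a power series $\mu_T$ with one letter for each face. We call a face {\em essential} if its letter occurs in $\mu_T$. This does not depend on the orientations.

Let $T'$ subdivide $T$, with the induced orientations. Then $\mu_T$ is obtained from $\mu_{T'}$ by replacing each letter with the letter of the face of $T$ which contains it, or with $0$ if there is no such face. In particular, an essential face of $T$ contains an essential face of $T'$.

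Consider the set
$$H=\{s\in C:h[s]\cap D\neq\emptyset\}.$$
It is compact, because the cluster sets are the fibers of the closure of the graph of $h$. It misses $X$, because $h[s]=\{h(s)\}$ for $s\in X$. Note also that $h[s]\cap h(X\cap U)=\emptyset$ for $s\in U\setminus X$, since $h$ is an embedding.

\begin{lem}\label{support}
Every essential face meets $H$.
\end{lem}

\begin{proof}
Let $\sigma$ be a face of $T$ disjoint from $H$, and fix $c\geq1$. We show that $\sigma$ occurs in no monomial of degree $c$ of $\mu_T$.

Let $s\in\sigma$ and $\Omega=S\setminus(h(P_T)\cup h[s])$. This is an open neighborhood of $D$. The compactum $h[s]$ is either contained in $h(P_T)$ or disjoint from it. So, by \eqref{hyp} and Alexander duality, $\Omega$ is connected and its inclusion into $S\setminus h(P_T)$ is bijective on $H_1$. Since $H_2(S\setminus h(P_T))=0$, (S) gives an isomorphism
$$R[\pi_1(\Omega)]_c\to R[\pi_1(S\setminus h(P_T))]_c.$$

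Represent $g_{P_T}$ modulo $I^{c+1}$ by a finite linear combination $\lambda$ of rational loops in $U\setminus(P_T\cup\{s\})$. Their images under $h$ lie in $\Omega$. Choose an open $O\supset D$ with $\overline O\subset\Omega$, and represent $\gamma_O$ modulo $I^{c+1}$ by a finite combination $\gamma$ of loops in $O$. The above isomorphism shows that $h\lambda-\gamma\in I^{c+1}$ in $R[\pi_1(\Omega)]$. This relation involves only finitely many loops and homotopies. Hence it holds in $R[\pi_1(\Omega_0)]$ for an open set $\Omega_0\supset O$ with $\overline{\Omega}_0\subset\Omega$.

Choose a neighborhood $O_s\subset U$ of $s$ which misses the loops of $\lambda$ and satisfies $h(X\cap O_s)\cap\Omega_0=\emptyset$. If $P'$ is admissible and $P_T\subset P'\subset P_T\cup O_s$, then $\Omega_0\subset S\setminus h(P')$, and therefore
\begin{equation}\label{local}
g_{P'}\equiv\lambda\pmod{I^{c+1}}.
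\end{equation}

Now take an iterated barycentric subdivision $T'$ of $T$ so fine that each of its faces $\xi\subset\sigma$ lies in some $O_s$. For such a $\xi$ the set $\xi\cap P_T$ is empty or a simplex, so $P'=P_T\cup\partial\xi$ is admissible. In $\mu_{T'}$ keep the letter $\xi$, and replace all other letters as in the passage from $T'$ to $T$. The resulting series $\mu_\xi$ is the image of $g_{P'}$ under the homomorphism which records crossings with the faces of $T$, counting $\xi$ and $\sigma\setminus\xi$ separately. The loops in \eqref{local} miss $\xi$. So $\xi$ occurs in no monomial of degree at most $c$ of $\mu_\xi$.

Finally, consider a monomial $\sigma_1\cdots\sigma_c$ with $\sigma_i=\sigma$. Its coefficient in $\mu_T$ is the sum of the coefficients in $\mu_{T'}$ of all $\xi_1\cdots\xi_c$ with $\xi_l\subset\sigma_l$. The terms with $\xi_i=\xi$ add up to a sum of coefficients in $\mu_\xi$ of monomials of degree $c$ containing $\xi$. This is $0$ for each $\xi$.
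\end{proof}

Let $L$ be the set of points of $C$ each neighborhood of which contains an essential face of some rational triangulation. It is compact and has the following properties:
\begin{itemize}
\item[(L1)] $L\subset\bigcup_iK_i$;
\item[(L2)] every essential face meets $L$;
\item[(L3)] $L\setminus V$ is dense in $L$;
\item[(L4)] $L\cap\sigma_0\neq\emptyset$.
\end{itemize}
Indeed, $L\subset H$ by Lemma~\ref{support}, which gives (L1). An essential face contains a nested sequence of essential faces shrinking to a point, which gives (L2). Since faces miss $V$, (L3) follows from (L2). For (L4), take $T$ in which $\sigma_0$ is a subcomplex. By Lemmas~\ref{link} and~\ref{loop}, the linear coefficients in $\mu_T$ of the coherently oriented faces in $\sigma_0$ add up to $\pm1/\varepsilon$. So one of these faces is essential.

The series $\mu_T$ behave as if they came from a loop in $L/(L\cap\partial C)$. To make this precise, call a finite wedge $B$ of oriented circles, with vertex $*$, a {\em bouquet}. A map from a subset of $C$ to $B$, or a homotopy of such maps, is {\em based} if it sends the points of $\partial C$ to $*$.

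\begin{lem}\label{functor}
One can assign to every based map $u$ from $L$ to a bouquet $B$ a series $\mu(u)\in\widehat R[\pi_1(B)]$ so that:
\begin{itemize}
\item[(a)] $\mu(u)$ depends only on the based homotopy class of $u$;
\item[(b)] $\mu(\psi u)=\psi_*\mu(u)$ for every pointed map $\psi$ of bouquets;
\item[(c)] if $u\colon C\setminus P_T\to B$ is based and is extended by $*$ to $U\setminus P_T$, then $\mu(u|L)=u_*(g_{P_T})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda_T$ be the dual graph of $T$, formed by the segments from the barycenter of each $m$-simplex to the barycenters of its faces. It has one edge for each face. Since $U\setminus C$ is simply connected, $\pi_1(U\setminus P_T)$ is the fundamental group of $\Lambda_T/(\Lambda_T\cap\partial C)$. So $v_*(g_{P_T})$ is defined for every based map $v\colon\Lambda_T\to B$.

Let $\Lambda'_T$ consist of the vertices and edges dual to the $m$-simplices and faces which meet $L$. We claim that $v_*(g_{P_T})$ depends only on the based homotopy class of $v|\Lambda'_T$. Two maps with homotopic restrictions can be deformed so that they agree on $\Lambda'_T$ and send all vertices to $*$. The two series are then obtained from $\mu_T$ by substitutions which, by (L2), agree on all letters occurring in $\mu_T$. This proves the claim.

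Given $u$, extend it to a based map on a neighborhood of $L$ in $C$. Take $T$ so fine that this neighborhood contains all $m$-simplices meeting $L$. Extend $u|\Lambda'_T$ to a based map $v$ on $\Lambda_T$, and set $\mu(u)=v_*(g_{P_T})$.

If $T'$ subdivides $T$, there is a natural map $p\colon\Lambda_{T'}\to\Lambda_T$, which sends the barycenter of a simplex to the barycenter of its carrier in $T$. It takes $g_{P_{T'}}$ to $g_{P_T}$ and $\Lambda'_{T'}$ into $\Lambda'_T$. The straight-line homotopy from the inclusion of $\Lambda'_{T'}$ to $p|\Lambda'_{T'}$ stays in the simplices of $T$ meeting $L$, and keeps points of $\partial C$ in $\partial C$. Hence $\mu(u)$ does not depend on $T$.

Extensions of based homotopic maps on $L$ are based homotopic on a neighborhood of $L$. This gives independence of the extension, and also (a). Property (b) is clear. For (c), take $v=u|\Lambda_{T'}$, where $T'$ is a fine subdivision of $T$.
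\end{proof}

The number $\alpha$ enters in the next lemma.

\begin{lem}\label{isolated}
Let $K\subset\Int C$ be one of the pieces $K_i$. If $L\cap K^\circ$ is open in $L$, then it is empty.
\end{lem}

\begin{proof}
Suppose it is nonempty. The set $L'=L\setminus K^\circ$ is compact, so some triangulation $T$ has an essential face $\sigma$ disjoint from $L'$. Let $B$ be the bouquet with one circle for each face of $T$. Choose thin, pairwise disjoint, one-sided collars of the open faces in $C\setminus P_T$. We may assume that they miss the ends $a,b$ of $K$, and that the collar of $\sigma$ misses $L'$. Let $u\colon C\setminus P_T\to B$ wrap each collar once around the corresponding circle, in accordance with the orientation, and send everything else to $*$. By Lemma~\ref{functor}(c), $\mu(u|L)=\mu_T$, and this series contains the letter $\sigma$.

Form the bouquet $B^+=B\vee(G/\{a,b\})$. It has three {\em new} letters $\mathbf e,\mathbf x,\mathbf y$. Define $u_j\colon L\to B^+$ to be $u$ on $L'$ and $r_j$ on $L\cap K$, and put $\mu_j=\mu(u_j)$. The map $u_j$ factors through the bouquet without the circle $\sigma$. So $\mu_j$ does not contain the letter $\sigma$.

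Since $K$ is the inverse limit of the graphs $G$, there are $j$ and $\psi\colon(G,\{a,b\})\to(B,*)$ such that $u|K\simeq\psi r_j$ relative to the ends. Then $\mu_T=(\mathrm{id}\vee\psi)_*\mu_j$. As $\mu_T$ contains $\sigma$, the series $\mu_j$ must contain a new letter. Let $d$ be the least degree of a monomial which contains a new letter and occurs in at least one of $\mu_0,\mu_1,\dots$

We have $\mu_j=(\mathrm{id}\vee\phi_j)_*\mu_{j+1}$. By \eqref{bond}, this substitution fixes the old letters and acts on the new ones by
\begin{gather*}
\mathbf x\mapsto2\mathbf x+\mathbf x^2,\qquad \mathbf y\mapsto2\mathbf y+\mathbf y^2,\\
\mathbf e\mapsto\mathbf e+\alpha_j(\mathbf x\mathbf y-\mathbf y\mathbf x)+(\text{terms of degree}\geq3).
\end{gather*}
Let $w$ be a monomial of degree $d$ containing a new letter, and let $\nu$ be the number of occurrences of $\mathbf x$ and $\mathbf y$ in $w$. By the choice of $d$, the coefficient of $w$ in $\mu_j$ is $2^\nu$ times its coefficient in $\mu_{j+1}$. If $\nu>0$, these coefficients are divisible in $\Z_2$ by all powers of $2$, so they vanish. Consequently, some monomial $w=w'\mathbf e\,w''$ of degree $d$, free of $\mathbf x$ and $\mathbf y$, has the same nonzero coefficient $p\in R$ in all $\mu_j$.

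Let $q_j\in R$ be the coefficient of $w'\mathbf x\mathbf y\,w''$ in $\mu_j$. Only two monomials of $\mu_{j+1}$ contribute to it, namely $w'\mathbf x\mathbf y\,w''$ and $w$. Thus
$$q_j=4q_{j+1}+\alpha_jp\qquad(j\geq0).$$
Iterating and passing to the limit in $\Z_2$, we find $q_0=p\alpha$. So $\alpha=q_0/p\in\Bbbk(Y)$, contrary to our assumption.
\end{proof}

A category argument, like the one in Sierpi\'nski's theorem on countable partitions of continua, removes the hypothesis of openness.

\begin{lem}\label{baire}
$L\cap K_i^\circ=\emptyset$ for every piece $K_i\subset\Int C$.
\end{lem}

\begin{proof}
Let $E$ be the set of points of $L\cap\Int C$ which have no neighborhood in $L$ covered by finitely many pieces. It is closed in $L\cap\Int C$, hence locally compact. Suppose that $K_j\subset\Int C$ and $K_j^\circ\cap E=\emptyset$. Since $K_j^\circ$ misses all other pieces, the set $L\cap K_j^\circ$ is open in $L$. By Lemma~\ref{isolated} it is empty. So it suffices to prove that $E=\emptyset$.

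Otherwise, (L1) and Baire's theorem give an open set $O\subset\Int C$ and an index $i$ with $\emptyset\neq E\cap O\subset K_i$. Take $s\in E\cap O$ and an open ball $O'$ about $s$ whose closure lies in $O$. By Lemma~\ref{pieces}(b), all but finitely many of the pieces $K_j$ meeting $O'$ lie in $O$ and differ from $K_i$. For each of these, $K_j^\circ$ misses $E$ and hence misses $L$. Therefore $(L\setminus V)\cap O'$ is covered by finitely many pieces. By (L3), so is $L\cap O'$. This contradicts $s\in E$.
\end{proof}

By (L4) there is a point $s\in L\cap\sigma_0$. It does not belong to $V$, so by (L1) it lies in some $K_i^\circ$. By \eqref{sigma} we have $K_i\subset\Int C$, which contradicts Lemma~\ref{baire}. Hence $\alpha\in\Bbbk(Y)$, and Theorem~\ref{main} is proved. \qed

\end{document}
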